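\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,esint}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathcal K}
\newcommand{\Nb}{\mathcal N}
\newcommand{\hc}{\mathcal H^{n-1}_\infty}
\newcommand{\ep}{\varepsilon}
\newcommand{\qed}{\hfill$\Box$\par\medbreak}

\title{Sobolev and Korn inequalities in arbitrary domains:\\ a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be a homogeneous differential operator of order $m$ with constant coefficients and finite-dimensional kernel. We characterize the constant coefficient boundary conditions under which $\A$ supports Sobolev inequalities, and Korn type estimates for the derivatives of top order, in every open subset of $\rn$ with universal constants. The only obstruction is a polynomial in the kernel that nontrivially satisfies the boundary conditions on a bounded set or on a cylinder. For the gradient of any order, the symmetric gradient and all elliptic systems of directional derivatives, the result holds in $L^p$ for every $p\in(1,\infty)$. For a general $\A$, and boundary conditions of order $k$, it holds if also $p>n/(m-k)$.
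\end{abstract}

\section{Introduction}\label{intro}

This paper addresses the following question. For which differential operators, and under which boundary conditions, do inequalities of Sobolev and Korn type hold in \emph{every} open set $\Omega\subset\rn$, $n\geq2$?

In regular domains the theory is classical. Let $\A$ be a homogeneous operator of order $m$ with constant coefficients, acting on $\R^N$-valued functions, and let $1<p<\infty$. By results of Aronszajn and Smith \cite{Ar,Sm}, the estimate
\begin{equation}\label{classical}
\|\nabla^mu\|_{L^p(\Omega)}\leq C\big(\|\A u\|_{L^p(\Omega)}+\|u\|_{L^p(\Omega)}\big)
\end{equation}
holds in a bounded Lipschitz domain exactly when the kernel $\K$ of $\A$ is finite-dimensional. Sobolev's theorem then improves the integrability of the lower-order derivatives. For the symmetric gradient, \eqref{classical} is Korn's inequality. These conclusions persist in John domains \cite{ADM,DG}, but can be destroyed by a single outward cusp \cite{Ma2,We}.

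Maz'ya \cite{Ma1} discovered that the first-order Sobolev inequality requires no regularity of $\Omega$ once the boundary values are controlled. Cianchi and Maz'ya \cite{CM1} obtained such inequalities for $\A=\nabla^m$. They showed that it suffices to control the Cauchy data up to the order $[\frac{m-1}2]$, where $[\cdot]$ denotes integer part, and that this order cannot be lowered; see also \cite[Section 1.6]{Ma2}. The symmetric gradient is the subject of \cite{CM2}. The method of \cite{CM1,CM2} is integration along the chords of $\Omega$. It bounds derivatives of order less than $m$, and needs the operator and the boundary data to define a well-posed problem on each chord. It does not tell which other operators and data are admissible, nor whether the top-order estimate \eqref{classical} survives.

We answer both questions. Let $\B=(\B_0,\dots,\B_k)$, $k<m$, where $\B_j$ is any homogeneous constant coefficient operator of order $j$, possibly zero. Under the boundary condition $\B u=0$, Sobolev inequalities and coercive estimates hold uniformly in all open sets if and only if $(\A,\B)$ satisfies the following \emph{nodal condition}:
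\begin{quote}
if $P\in\K$, and $\B P$ is regarded as a function of the variables on which it depends, then the set $\{\B P\neq0\}$ has no bounded component, unless $\B P$ is constant.
\end{quote}
The precise statement is Theorem \ref{main}. In particular, if the nodal condition holds and $\B_0u=u$, then
\begin{equation}\label{model}
\|\nabla^mu\|_{L^p(\Omega)}+\|\nabla^hu\|_{L^{\frac{np}{n-(m-h)p}}(\Omega)}\leq C\|\A u\|_{L^p(\Omega)}
\end{equation}
whenever $0<(m-h)p<n$, $u$ has bounded support, and $\B u=0$ on $\partial\Omega$. The bound for $\nabla^mu$ needs no upper restriction on $p<\infty$. We point out three features.

\smallskip\noindent
$\bullet$ The criterion is necessary and sufficient, and involves only a finite-dimensional space of polynomials. The order $[\frac{m-1}2]$ of \cite{CM1} is one of its instances.

\smallskip\noindent
$\bullet$ Derivatives of top order are estimated, although $u$ need not have a Sobolev extension to $\rn$ to which singular integrals could be applied.

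\smallskip\noindent
$\bullet$ The constants do not depend on $\Omega$, and the exponents are those of the whole space.

\smallskip
The admissible range is $p>p_0$. Here $p_0=1$ for the operators that we call directional, which include those of \cite{CM1,CM2}, and $p_0=\max\{1,\frac n{m-k}\}$ for all others. We do not know whether $p_0=1$ is always admissible. Nonzero boundary values are allowed, through a maximal function of the data. This differs from the Haj\l asz type seminorms of \cite{CM1}, whose inequalities for nonzero data are therefore not contained in ours.

Two further works are related. Korn inequalities with general trace terms on a fixed regular domain are studied in \cite{GST}. Korn type estimates modulo the kernel are proved in arbitrary bounded open sets in \cite{AR2}, for operators of maximal rank such as the divergence and the Laplacian, whose kernels are infinite-dimensional.

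Our proof shows that the boundary condition forces the domain to be regular wherever the function is large. Suppose that $u$ is close to some $P\in\K$ in a cube, and that $\A u$ is small compared with $\B P$. An induction on scales proves that $\Omega$ contains any given compact part of a component of $\{\B P\neq0\}$, apart from small holes. By the nodal condition, this component contains a larger cube, where the argument can be repeated. From each point of $\Omega$ we thus obtain a chain of growing cubes, as in a John domain, but depending on $u$. Summation along the chain gives pointwise estimates, and an intermediate value argument along it gives the top-order estimate. The dichotomy between a small approximating polynomial and a small complement is reminiscent of the regularity theory for the no-sign obstacle problem \cite{ALS}. The holes are handled by a Korn inequality off a small set, in the spirit of \cite{DCL,CCF,CCS}.

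Section \ref{sample} presents some special cases, and Section \ref{prelim} collects definitions and auxiliary results. The chains are constructed in Section \ref{pointwise}, and the top-order derivatives are treated in Section \ref{distr}. The main inequalities are proved in Section \ref{ineq}, and the necessity of the nodal condition in Section \ref{sharp}. The Appendix contains the proof of the Korn inequality with holes.

\section{A sample of results}\label{sample}

In this section $\Omega$ is any open set in $\rn$, functions have bounded support, and constants are independent of $\Omega$. The inequalities follow from Theorem \ref{global} and Proposition \ref{examples}, and the negative statements from Example \ref{cauchy}.

We start with the symmetric gradient $\mathcal Eu=\frac12(\nabla u+\nabla u^T)$. If the single component $u_1$ vanishes on $\partial\Omega$, then
\begin{equation}\label{korn}
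\|\nabla u_1\|_{L^p(\Omega)}\leq C\|\mathcal Eu\|_{L^p(\Omega)},\qquad 1<p<\infty.
\end{equation}
No boundary condition is imposed on the other components. Consequently, the full Korn inequality holds in every open set as soon as $n-1$ components vanish on the boundary. For $p=2$, \eqref{korn} is formally an integration by parts, but no such identity is available for other exponents. If $n\geq3$ and $p>n$, then $\mathcal Eu$ can be replaced by its trace-free part.

Next, let $u$ be a scalar function whose derivatives up to the order $[\frac{m-1}2]$ vanish on $\partial\Omega$. Then its mixed derivatives are controlled by the pure ones:
\begin{equation}\label{pure}
\|\nabla^mu\|_{L^p(\Omega)}\leq C\sum_{i=1}^n\Big\|\frac{\partial^mu}{\partial x_i^m}\Big\|_{L^p(\Omega)},\qquad 1<p<\infty.
\end{equation}
For $m=2$ the only assumption is that $u=0$ on $\partial\Omega$.

Even for $\A=\nabla^m$, Cauchy data are not the only choice. Under the Navier conditions $u=\Delta u=\dots=\Delta^{[\frac{m-1}2]}u=0$ on $\partial\Omega$, one has
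\begin{equation}\label{navier}
\|\nabla^{m-1}u\|_{L^{\frac{np}{n-p}}(\Omega)}\leq C\|\nabla^mu\|_{L^p(\Omega)},\qquad 1<p<n.
\end{equation}

Finally, let $\A u=(A_1:\nabla^2u,\dots,A_I:\nabla^2u)$, with symmetric matrices $A_i$, have finite-dimensional kernel, and let $\frac n2<p<\infty$. The estimate
\begin{equation}\label{second}
\|\nabla^2u\|_{L^p(\Omega)}\leq C\|\A u\|_{L^p(\Omega)}
\end{equation}
holds for all $\Omega$ and all $u$ vanishing on $\partial\Omega$ if and only if some linear combination of the $A_i$ is positive definite. It fails, for instance, for the trace-free Hessian. Thus the amount of boundary information needed depends on the operator, and not just on its order.

\section{Preliminaries}\label{prelim}

Throughout, $\A u$ is a linear function of $\nabla^mu$, and $\B_ju$ is a linear function of $\nabla^ju$ for $0\leq j\leq k<m$. We assume that the space $\K$ of solutions to $\A u=0$ in $\rn$ is finite-dimensional. Equivalently, the symbol $\A(\zeta)$ is injective for each $\zeta\in\mathbb C^n\setminus\{0\}$. Then $\K$ consists of polynomials and contains $\mathcal P_{m-1}$, the polynomials of degree less than $m$. We set $\mathcal P_{-1}=\{0\}$.

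Cubes are closed, with sides parallel to the axes. We write $\ell(Q)$ for the side length of $Q$, $tQ$ for its concentric dilate, and $B(x,r)$ for an open ball. The content $\hc(E)$ is the infimum of $\sum r_i^{n-1}$ over all coverings of $E$ by open balls of radii $r_i$. Unless otherwise stated, constants depend only on $\A$, $\B$ and the exponents.

We use two standard facts. First, if $1<s<\infty$ and $u\in W^{m,s}(Q)$, there exists $P\in\K$ such that
\begin{equation}\label{smith}
\sum_{h=0}^m\ell(Q)^h\|\nabla^h(u-P)\|_{L^s(Q)}\leq C\ell(Q)^m\|\A u\|_{L^s(Q)};
\end{equation}
see \cite{Sm,DG} for this and for the above properties of $\K$. Second, if $\Pi$ is a polynomial, $E\subset Q$, $|E|\geq c|Q|$ and $t\geq1$, then
\begin{equation}\label{remez}
\sum_{h\geq0}\ell(Q)^h\sup_{tQ}|\nabla^h\Pi|\leq C\fint_E|\Pi|\,dx,
\end{equation}
where $C$ depends only on $n$, $c$, $t$ and the degree of $\Pi$.

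\begin{definition}\label{defnodal}
{\rm A \emph{cell} of a polynomial map $\Pi$ is a connected component of $\{\Pi\neq0\}$. A cell $D$ is \emph{confined} if there is a subspace $W\neq\rn$, possibly $\{0\}$, such that $\Pi$ is invariant under translations along $W$ and $D\cap W^\perp$ is bounded. The pair $(\A,\B)$ satisfies the \emph{nodal condition} if no $\B P$ with $P\in\K$ has a confined cell.}
\end{definition}

\begin{definition}\label{defdir}
{\rm The operator $\A$ is \emph{directional} if there are unit vectors $\xi_i\in\rn$ and vectors $e_i\in\R^N$, $i=1,\dots,I$, such that each $\partial_{\xi_i}^m(e_i\cdot u)$ is a linear combination of the components of $\A u$, and
\begin{equation}\label{span}
\{\xi_i:e_i\cdot v\neq0\}\ \hbox{spans $\rn$ for every $v\in\R^N\setminus\{0\}$.}
\end{equation}
We set $p_0=1$ if $\A$ is directional, and $p_0=\max\{1,\frac n{m-k}\}$ otherwise.}
\end{definition}

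Conditions of this kind appear in \cite{SV,AR1}. The operators $\nabla^m$ and $(\partial_1^m,\dots,\partial_n^m)$ are clearly directional. So is $\mathcal E$: let $\xi_i=e_i$ run through the normalized sums of two, possibly equal, coordinate vectors.

\begin{proposition}\label{large}
If the nodal condition holds, then every cell of $\B P$, with $P\in\K$, contains arbitrarily large balls.
\end{proposition}
{\bf Proof}. If $\Pi=(\Pi_0,\dots,\Pi_k)\in\B\K$, $z\in\rn$ and $\rho>0$, then $\Pi^{z,\rho}=(\rho^j\Pi_j(z+\rho\,\cdot))_j$ also belongs to $\B\K$. Call a cell thin if it does not contain arbitrarily large balls. Suppose that some $\Pi\in\B\K$ has a thin cell $D$, and choose $\Pi$ so that $W=\{e:\partial_e\Pi=0\}$ has maximal dimension. Then $W\neq\rn$ and $D=D+W$. By the nodal condition, $D\cap W^\perp$ is unbounded.

The function $\delta={\rm dist}(\cdot,\rn\setminus D)$ is semialgebraic. For large $t$, the function
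$$\rho(t)=\max\{\delta(x):x\in W^\perp,\ |x|=t\}$$
is positive, bounded and semialgebraic, and there is a semialgebraic choice $x(t)$ of a maximum point. Let $\Pi_t$ be $\Pi^{x(t),\rho(t)}$ divided by the Euclidean norm of its coefficients. Semialgebraic functions of one variable have Puiseux expansions at infinity; see \cite{BCR} for these facts. Hence, as $t\to\infty$,
$$\rho(t)\sim ct^{-a},\qquad x'(t)\to e,\qquad \Pi_t\to\Pi_\infty,$$
where $c>0$, $a\geq0$, $e\in W^\perp$ is a unit vector, and $\Pi_\infty\in\B\K\setminus\{0\}$.

Fix $\tau\in\R$ and set $t'=t+\tau\rho(t)$. Then $\rho(t')/\rho(t)\to1$ and $(x(t')-x(t))/\rho(t)\to\tau e$. Comparing $\Pi_{t'}$ with $\Pi_t$, we find that $\Pi_\infty(\cdot+\tau e)$ is a multiple of $\Pi_\infty$. The terms of highest degree show that the factor is $1$. Thus $\Pi_\infty$ is invariant along $W+\R e$.

Let $D_\infty$ be a cell of $\Pi_\infty$ that meets $B(0,1)$. The set $(D-x(t))/\rho(t)$ is a cell of $\Pi_t$ containing $B(0,1)$. For large $t$, it therefore contains any given compact connected subset of $D_\infty$ that meets $B(0,1)$. If $D_\infty$ contained the closure of a ball $B(y,2)$, we would get
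$$2\rho(t)\leq\delta(x(t)+\rho(t)y)\leq\rho(t+O(1))=(1+o(1))\rho(t),$$
which is absurd. So $D_\infty$ is thin, contrary to the choice of $W$. \qed

We now fix the notation for functions. We write $|\B u|=\sum_j|\B_ju|$ and
$$\D^hu=\big(\nabla^{h-j}\B_ju\big)_{0\leq j\leq\min\{h,k\}}.$$
If $\B_0u=u$, then $|\D^hu|$ is comparable to $|\nabla^hu|$. Let $X^s(\Omega)$ be the space of those $u\in W^{m,s}_{\rm loc}(\Omega)$ such that $\A u\in L^s(\Omega\cap B)$ for every ball $B$, and $\B u$ has a finite essential limit, still denoted by $\B u$, at each point of $\partial\Omega$. Let $X_0^s(\Omega)$ be the subspace where these limits vanish. The function $\A u$ is extended by $0$ outside $\Omega$.

Let $s>p_0$ and $u\in X^s(\Omega)$, and let $f\in L^s_{\rm loc}(\rn)$ be any strictly positive function with $f\geq|\A u|$. Set
$$F(Q,t)=\ell(Q)^{m-\frac ns}\|f\|_{L^s(tQ)}.$$
Given $\Lambda$ and $\eta$, a cube $Q$ is called \emph{clear} if
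$$\begin{cases}\hc(\Lambda Q\setminus\Omega)\leq\eta\,\ell(Q)^{n-1}&\hbox{when $\A$ is directional,}\\ \Lambda Q\subset\Omega&\hbox{otherwise.}\end{cases}$$

\begin{proposition}\label{holes}
{\bf [Korn inequality with holes]} There is an odd integer $\Lambda\geq3$ such that, if $\eta>0$ is small enough, the following holds. For each clear cube $Q$ there exist $P_Q\in\K$ and $E_Q\subset3Q\cap\Omega$ such that $|3Q\setminus E_Q|\leq2^{-n-3}|Q|$ and
\begin{equation}\label{approx}
\sum_{h=0}^m\ell(Q)^h|\nabla^h(u-P_Q)|\leq CF(Q,\Lambda)\quad\hbox{on $E_Q$.}
\end{equation}
\end{proposition}

If $\A$ is not directional, this follows from \eqref{smith} and Chebyshev's inequality. The directional case is proved in the Appendix. Everything below holds for any choice of $P_Q$ and $E_Q$ as in the proposition.

Two cubes are \emph{adjacent} if they intersect and the ratio of their sides lies in $[\frac12,2]$. If $Q$ and $Q'$ are adjacent and clear, then $E_Q\cap E_{Q'}$ covers at least half of the smaller one. Hence, by \eqref{remez},
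\begin{equation}\label{adjacent}
\sup_{Q'}|P_Q-P_{Q'}|\leq C\big(F(Q,\Lambda)+F(Q',\Lambda)\big).
\end{equation}
A subcube $Q'$ of a clear cube $Q$ is a \emph{seed} of $Q$ if it is clear and $|Q'\setminus E_Q|\leq\frac14|Q'|$. For the same reason, \eqref{adjacent} also holds for seeds.

\begin{lemma}\label{seeds}
Let $\eta$ be small enough. If a clear cube $Q$ is divided into congruent cubes of side $\theta\ell(Q)$, and $\theta$ is below a positive constant, then at least half of them are seeds of $Q$.
\end{lemma}
{\bf Proof}. Let $\ell(Q)=1$. The subcubes $Q'$ with $|Q'\setminus E_Q|>\frac14|Q'|$ have total volume at most $\frac18$. This settles the non-directional case. In the directional case, cover $\Lambda Q\setminus\Omega$ by balls with $\sum r_i^{n-1}\leq2\eta$. The cubes $Q'$ such that $\Lambda Q'$ meets a ball with $r_i\geq\theta$ have total volume at most $C\sum r_i^n\leq\frac18$, if $\eta$ is small. Each smaller ball meets at most $C$ of the cubes $\Lambda Q'$. So at most $C\theta^{1-n}$ of the remaining cubes fail to be clear, and their volume is at most $C\theta$. \qed

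From now on $\Lambda$ and $\eta$ are fixed, and $Q^*=4\Lambda Q$.

\section{Pointwise estimates}\label{pointwise}

Boundary values enter our estimates through the maximal function
$$\Nb_hu(x,r)=\sup_{0<t<r}\ \inf_{\pi\in\mathcal P_{h-1}}\ \sup_{\partial\Omega\cap B(x,t)}\ \sum_{j=0}^kt^{j-h}|\B_j(u-\pi)|,\qquad0\leq h\leq m,$$
where a supremum over the empty set is $0$. It is lower semicontinuous in $x$, depends only on the values of $\B u$ on $\partial\Omega$, and vanishes if they do. We also set
$$T_h(x,r)=\Nb_hu(x,r)+\sum_{j=0}^kr^{j-h-n}\int_{\Omega\cap B(x,r)}|\B_ju|\,dy.$$

\begin{theorem}\label{point}
{\bf [Pointwise estimate]} Assume the nodal condition, and let $s>p_0$ and $0\leq h<m$. There exists a constant $C$ such that
\begin{equation}\label{pointeq}
|\D^hu(x)|\leq C\int_0^rt^{m-h}\bigg(\fint_{B(x,t)}|\A u|^s\,dy\bigg)^{\frac1s}\frac{dt}t+C\,T_h(x,r)
\end{equation}
for every open set $\Omega$, every $u\in X^s(\Omega)$, every $r>0$ and every Lebesgue point $x\in\Omega$ of $\D^hu$.
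\end{theorem}

\begin{remark}\label{riesz}
{\rm Let $M$ be the uncentered maximal operator, and $M_sg=(M|g|^s)^{1/s}$. The $L^s$ average of $g$ over a ball does not exceed the mean value of $M_sg$ there. Hence, if $u$ has bounded support and $m-h<n$, Fubini's theorem and the limit $r\to\infty$ give
\begin{equation}\label{rieszeq}
|\D^hu(x)|\leq C\int_{\rn}\frac{M_s(\A u)(y)}{|x-y|^{n-m+h}}\,dy+C\,\Nb_hu(x,\infty).
\end{equation}}
\end{remark}

The core of the proof is the next lemma, which does not use the nodal condition. Set
$$G(Q,t)=\sup_{\partial\Omega\cap tQ}\sum_{j=0}^k\ell(Q)^j|\B_ju|.$$

\begin{lemma}\label{continuation}
{\bf [Continuation]} There exists a constant $C_0$ with the following property. If $Q$ is clear and
$$\inf_{Q^*}\sum_{j=0}^k\ell(Q)^j|\B_jP_Q|\geq C_0\big(F(Q,4\Lambda)+G(Q,4\Lambda)\big),$$
then every cube adjacent to $Q$ is clear.
\end{lemma}
{\bf Proof}. By scaling, we may assume that $\ell(Q)=1$ and $F(Q,4\Lambda)+G(Q,4\Lambda)=1$. If $\A$ is directional, fix $d$ with $\max\{0,n-s\}<d<n-1$. Otherwise let $d=0$. In both cases
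$$\gamma=m-k-\tfrac{n-d}s>0.$$
A cube $R$ with $R^*\subset Q^*$ will be called \emph{light} if $\int_{R^*}f^s\,dx\leq\ell(R)^d$, and \emph{heavy} otherwise. If $d=0$, there are no heavy cubes. For a light cube,
\begin{equation}\label{light}
F(R,\Lambda)\leq\ell(R)^{k+\gamma}.
\end{equation}
We call $R$ \emph{good} if it is light and clear, and
$$|\B P_R|\geq3+\Gamma\ell(R)^\gamma\quad\hbox{on $R^*$,}$$
where $\Gamma$ is a large constant to be chosen. With $C_0=3+\Gamma$, the cube $Q$ is good. We shall prove that every good cube $R$ satisfies
\begin{equation}\label{claim}
\hc(3\Lambda R\setminus\Omega)\leq2^{1-n}\eta\,\ell(R)^{n-1},\quad\hbox{and}\quad3\Lambda R\subset\Omega\ \hbox{ if $d=0$.}
\end{equation}
If $R'$ is adjacent to $R$, then $\Lambda R'\subset3\Lambda R$. Thus \eqref{claim} implies that all cubes adjacent to $R$ are clear.

\smallskip\noindent
\emph{Step 1. Small cubes.} Since $|\B u|\leq1$ on the compact set $\partial\Omega\cap Q^*$, we have $|\B u|<2$ a.e.\ in the part of $\Omega$ within some positive distance of this set. If $R$ is good and small, then $|\B u|\geq3-C\ell(R)^\gamma\geq2$ on $E_R$, by \eqref{approx} and \eqref{light}. Hence there is $\rho_0>0$ such that, for good cubes with $\ell(R)\leq\rho_0$, the cube $3\Lambda R$ misses $\partial\Omega$. As it meets $\Omega$, it is contained in $\Omega$. The number $\rho_0$ depends on $u$ and $\Omega$, but no constant below depends on $\rho_0$.

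Let $\theta\leq\frac14$ be the reciprocal of a large integer, to be chosen. By induction, it suffices to prove \eqref{claim} for a good cube $R$ of side $\rho$, assuming it for all good cubes of side at most $\theta\rho$.

\smallskip\noindent
\emph{Step 2. A large cluster of light cubes.} Divide $3\Lambda R$ into a grid of cubes $S$ of side $\theta\rho$. This grid also subdivides $R$. The cubes $S^*$ lie in $R^*$ and have bounded overlap. Since $R$ is light, at most $C\theta^{-d}$ grid cubes are heavy. Set $\omega=\theta^{n-1-d}$.

Consider the connected components of the union of the light grid cubes. In the interior of $3\Lambda R$, their boundaries consist of faces of heavy cubes. So their relative perimeters add up to at most $C\omega\rho^{n-1}$. By the relative isoperimetric inequality in a cube, the components occupying at most half of $3\Lambda R$ have total volume at most $C\omega\rho^n$. The same bound holds for the heavy cubes. For small $\theta$ there is therefore a component $U$ such that the union $H$ of all other grid cubes has volume at most $C\omega\rho^n$ and relative perimeter at most $C\omega\rho^{n-1}$. By the trace inequality for $BV$ functions in a cube, the full perimeter of $H$ is at most $C\omega\rho^{n-1}$. Gustin's boxing inequality \cite{Gu} bounds the content of a finite union of cubes by $C(n)$ times its perimeter. Hence
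\begin{equation}\label{box}
\hc(H)\leq C\omega\rho^{n-1}.
\end{equation}
If $d=0$, then $H$ is empty.

\smallskip\noindent
\emph{Step 3. The grid cubes in $U$ are good.} If $\theta$ is small, Lemma \ref{seeds} and the bound for $|H|$ provide a seed $S_0$ of $R$ in $U$. Any grid cube in $U$ is joined to $S_0$ by a chain $S_0,S_1,\dots$ of at most $C\theta^{-n}$ light grid cubes, consecutive ones being adjacent. Suppose that $S_0,\dots,S_i$ are clear. By \eqref{adjacent}, \eqref{light} and \eqref{remez},
$$|\B(P_{S_i}-P_R)|\leq C_\theta\rho^\gamma\quad\hbox{on $R^*$,}$$
where $C_\theta$ depends on $\theta$ but not on $\Gamma$. If $\Gamma-C_\theta\geq\Gamma\theta^\gamma$, then $S_i$ is good. By the induction assumption, $S_{i+1}$ is clear. Thus all cubes of the chain are good.

\smallskip\noindent
\emph{Step 4. Conclusion.} Let $S$ be a good cube of side at most $\theta\rho$, and let $S'$ be one of its $2^n$ dyadic children. By the induction assumption $S'$ is clear. If it is also light, then \eqref{adjacent} gives $|\B(P_{S'}-P_S)|\leq C\ell(S)^\gamma$ on $S^*$. So $S'$ is good, provided that $\Gamma-C\geq2^{-\gamma}\Gamma$.

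Small good cubes lie in $\Omega$. It follows that each point of $U\setminus\Omega$ lies in a heavy cube $S'\subset U$ of side at most $\theta\rho$. If $d=0$, this proves \eqref{claim}. Otherwise, Vitali's covering lemma yields such heavy cubes $S_i'$, with $(S_i')^*$ disjoint subsets of $R^*$, for which the cubes $5(S_i')^*$ cover $U\setminus\Omega$. Then
$$\hc(U\setminus\Omega)\leq C(\theta\rho)^{n-1-d}\sum_i\ell(S_i')^d\leq C(\theta\rho)^{n-1-d}\int_{R^*}f^s\,dx\leq C\omega\rho^{n-1}.$$
Together with \eqref{box}, this gives \eqref{claim} if $\theta$ is small. We choose $\theta$ first, and $\Gamma$ afterwards. \qed

For $P\in\K$, set $[P]_Q=\sup_Q\sum_j\ell(Q)^j|\B_jP|$.

\begin{lemma}\label{growth}
{\bf [Growth]} Assume the nodal condition. There exists $L\geq\Lambda$ with the following property. If $Q$ is clear and
\begin{equation}\label{big}
[P_Q]_Q\geq L\big(F(Q,L)+G(Q,L)\big),
\end{equation}
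then there is a clear cube $Q'\subset LQ$ with $\ell(Q')=2\ell(Q)$ and $\sup_Q|P_{Q'}-P_Q|\leq L\,F(Q,L)$.
\end{lemma}
{\bf Proof}. Otherwise, for each integer $L=\nu\geq\Lambda$ there is a counterexample $(\Omega_\nu,u_\nu,f_\nu)$. By scaling, we may assume that $Q$ is a fixed unit cube and that $[P_Q^\nu]_Q=1$. Then $F_\nu(Q,\nu)+G_\nu(Q,\nu)\leq1/\nu$. Along a subsequence, $\B P_Q^\nu$ converges to some $\Pi\in\B\K\setminus\{0\}$.

The zero set of $\Pi$ is closed and has measure zero. In a sufficiently fine subdivision of $Q$, more than half of the cubes $R$ therefore satisfy $R^*\subset\{\Pi\neq0\}$. By Lemma \ref{seeds}, one of them, say $R_0$, is a seed of $Q$ along a further subsequence. Let $D$ be the cell of $\Pi$ containing $R_0^*$. By Proposition \ref{large}, there is a cube $Q'$ of side $2$ with $(Q')^*\subset D$. Since $D$ is open and connected, there is a finite chain $R_0,\dots,R_J=Q'$, with consecutive cubes adjacent, such that $R_i^*\subset D$ for all $i$. To obtain it, shrink $R_0$, move it along a path in $D$, and enlarge it. The chain is independent of $\nu$, and all $R_i^*$ lie in $\nu Q$ for large $\nu$.

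Suppose that $R_0,\dots,R_i$ are clear for large $\nu$. By \eqref{adjacent} and \eqref{remez},
\begin{equation}\label{along}
\sup_Q|P^\nu_{R_i}-P^\nu_Q|\leq C'F_\nu(Q,\nu),
\end{equation}
with $C'$ independent of $\nu$. Hence $\B P^\nu_{R_i}\to\Pi$, and $|\Pi|$ has a positive minimum on $R_i^*$. By Lemma \ref{continuation}, $R_{i+1}$ is clear for large $\nu$. Thus $Q'$ is clear for large $\nu$, and \eqref{along} holds with $i=J$. For $\nu>C'$ this is a contradiction. \qed

\begin{lemma}\label{chain}
{\bf [Chains]} Assume the nodal condition, and set $L'=2\sqrt n\,L$. Let $x\in\Omega$, $r>0$ and $0\leq h\leq m$. If $\ell_0=2^{-\nu}r/L'$ and the integer $\nu$ is large, there are clear cubes $Q_0,\dots,Q_J$ of sides $\ell_i=2^i\ell_0$, with $Q_0$ centered at $x$, such that
$$LQ_i\subset B_i:=B(x,L'\ell_i)\subset B(x,r/2).$$
Moreover, with $P_i=P_{Q_i}$ and $a_i=\ell_i^m\big(\fint_{B_i}f^s\,dy\big)^{1/s}$, one has, for $b=h,h+1$,
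\begin{align}
\sup_{B_i}|\D^b(P_{i+1}-P_i)|&\leq C\ell_i^{-b}a_i\qquad\hbox{for $i<J$,}\label{link}\\
\sup_{B_J}|\D^bP_J|&\leq C\ell_J^{-b}\big(a_J+\ell_J^h\,T_h(x,r)\big).\label{last}
\end{align}
\end{lemma}
{\bf Proof}. We may assume that $T_h(x,r)<\infty$. For large $\nu$ we have $\Lambda Q_0\subset\Omega$, so $Q_0$ is clear. Suppose that $Q_i$ has been chosen.

If $L'\ell_i=r/2$, we stop. By \eqref{remez} and \eqref{approx},
$$[P_i]_{Q_i}\leq Ca_i+C\sum_j\ell_i^{j-n}\int_{\Omega\cap Q_i}|\B_ju|\,dy,$$
and \eqref{last} follows from \eqref{remez}.

Otherwise, choose $\pi\in\mathcal P_{h-1}$ such that
$$\sup_{\partial\Omega\cap B_i}\sum_j\ell_i^j|\B_j(u-\pi)|\leq C\ell_i^h\,\Nb_hu(x,r)+a_i.$$
Since $\pi\in\K$, the function $u-\pi$ admits the same $f$ and the same clear cubes as $u$, with the polynomials $P_Q-\pi$. If \eqref{big} fails for $u-\pi$ and $Q_i$, we stop. In this case $[P_i-\pi]_{Q_i}\leq C(a_i+\ell_i^h\Nb_hu(x,r))$, and \eqref{last} follows because $\D^b\pi=0$. If \eqref{big} holds, Lemma \ref{growth} provides $Q_{i+1}\subset LQ_i$, and \eqref{link} follows from \eqref{remez}. The center of $Q_{i+1}$ is within distance $\frac12\sqrt n\,L(\ell_0+\dots+\ell_i)\leq\frac12\sqrt n\,L\ell_{i+1}$ of $x$. Hence $LQ_{i+1}\subset B_{i+1}$. \qed

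\noindent
{\bf Proof of Theorem \ref{point}}. Apply Lemma \ref{chain} with $f=|\A u|+\ep$, where $\ep>0$. By \eqref{remez} and \eqref{approx},
\begin{equation}\label{first}
|\D^hu(x)-\D^hP_0(x)|\leq C\fint_{Q_0}|\D^hu(y)-\D^hu(x)|\,dy+C\ell_0^{-h}a_0.
\end{equation}
By \eqref{link} and \eqref{last},
$$|\D^hP_0(x)|\leq C\sum_{i=0}^J\ell_i^{-h}a_i+C\,T_h(x,r).$$
Each term $\ell_i^{-h}a_i$ is bounded by $C\int_{L'\ell_i}^{2L'\ell_i}t^{m-h-1}\big(\fint_{B(x,t)}f^s\,dy\big)^{1/s}dt$. It remains to let $\nu\to\infty$, and then $\ep\to0$. \qed

\section{Estimates in distribution form}\label{distr}

For $h=m$ the integral in \eqref{pointeq} diverges, and summation along the chain is of no use. We exploit instead the fact that $|\D^mP_i(x)|$ passes from about $|\D^mu(x)|$ to about $0$ in small steps. Consequently, every intermediate value is nearly attained by $|\D^mu|$ on a fixed portion of some ball centered at $x$. Set
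$$\Theta(x,r)=\sup_{0<t<r}\bigg(\fint_{B(x,t)}|\A u|^s\,dy\bigg)^{\frac1s}+T_m(x,r).$$

\begin{theorem}\label{goodlambda}
{\bf [Distribution estimate]} Assume the nodal condition, and let $s>p_0$. There exist $C$ and $\ep_0>0$ with the following property. Let $\Omega$ be any open set, $u\in X^s(\Omega)$, $Z\subset\Omega$ measurable, $r>0$, and $Z_r=\{y\in\Omega:{\rm dist}(y,Z)<r\}$. Then
\begin{equation}\label{good}
\big|\{x\in Z:|\D^mu(x)|>2\lambda,\ \Theta(x,r)\leq\ep\lambda\}\big|\leq C\ep\,\big|\{y\in Z_r:|\D^mu(y)|>\lambda\}\big|
\end{equation}
for every $\lambda>0$ and $\ep\in(0,\ep_0)$.
\end{theorem}
{\bf Proof}. Let $Y$ be the set on the left-hand side, and let $x\in Y$ be a Lebesgue point of $\D^mu$. Apply Lemma \ref{chain} with $h=m$ and $f=|\A u|+\ep\lambda$. Then $a_i\leq2\ep\lambda\ell_i^m$. Set $v_i=|\D^mP_i(x)|$. Inequality \eqref{first} also holds for $h=m$. Together with \eqref{link} and \eqref{last}, it shows that, for large $\nu$,
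\begin{equation}\label{steps}
\big|v_0-|\D^mu(x)|\big|\leq C\ep\lambda,\qquad|v_{i+1}-v_i|\leq C\ep\lambda,\qquad v_J\leq C\ep\lambda.
\end{equation}
The choice $b=m+1$ in \eqref{link} and \eqref{last} gives
$$\sup_{B_i}|\nabla\D^mP_i|\leq C\ep\lambda\sum_{l=i}^J\ell_l^{-1}\leq C\ep\lambda\,\ell_i^{-1}.$$
Hence $\D^mP_i$ oscillates by at most $C\ep\lambda$ on $B_i$. By \eqref{approx},
\begin{equation}\label{value}
\big||\D^mu|-v_i\big|\leq C\ep\lambda\quad\hbox{on $E_{Q_i}\cap Q_i$.}
\end{equation}
The set $E_{Q_i}\cap Q_i$ lies in $B_i\cap Z_r$ and has measure at least $c|B_i|$. By \eqref{steps} and \eqref{value}, there is a constant $C_1$ such that, for \emph{every} $v\in(\lambda,2\lambda)$, the set
$$Z(v)=\big\{y\in Z_r:\big||\D^mu(y)|-v\big|<C_1\ep\lambda\big\}$$
satisfies $M\chi_{Z(v)}(x)\geq c$. The weak type inequality for $M$ yields $|Y|\leq C|Z(v)|$. If $\ep$ is small, $(\lambda,2\lambda)$ contains at least $1/(4C_1\ep)$ disjoint open intervals of length $2C_1\ep\lambda$. Summing over their midpoints $v$ gives \eqref{good}. \qed

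\section{Sobolev and Korn inequalities}\label{ineq}

We can now state the main result. We write $\Omega_\varrho=\Omega\cap B(0,\varrho)$.

\begin{theorem}\label{main}
{\bf [Characterization]} Let $\A$ have finite-dimensional kernel, and let $p_0<p<\infty$. The following statements are equivalent.

\smallskip\noindent
{\rm (i)} The pair $(\A,\B)$ satisfies the nodal condition.

\smallskip\noindent
{\rm (ii)} There exists $C$ such that, for every open set $\Omega$ and every $u\in X_0^p(\Omega)$,
\begin{equation}\label{mainkorn}
\sum_{h=0}^m\|\D^hu\|_{L^p(\Omega_1)}\leq C\big(\|\A u\|_{L^p(\Omega_2)}+\|\B u\|_{L^p(\Omega_2)}\big).
\end{equation}
{\rm (iii)} There exist $q>p$ and $C$ such that, for every open set $\Omega$ and every $u\in X_0^p(\Omega)$,
\begin{equation}\label{mainsob}
\sum_{h=0}^{m-1}\|\D^hu\|_{L^q(\Omega_1)}\leq C\big(\|\A u\|_{L^p(\Omega_2)}+\|\B u\|_{L^p(\Omega_2)}\big).
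\end{equation}
\end{theorem}

For functions with bounded support the lower-order term can be removed, and the critical exponents are attained.

\begin{theorem}\label{global}
{\bf [Korn and Sobolev inequalities]} Assume the nodal condition, and let $p_0<p<\infty$. Let $\Omega$ be any open set, and let $u\in X^p(\Omega)$ have bounded support. Then
\begin{equation}\label{globalkorn}
\|\D^mu\|_{L^p(\Omega)}\leq C\big(\|\A u\|_{L^p(\Omega)}+\|\Nb_mu(\cdot,\infty)\|_{L^p(\Omega)}\big).
\end{equation}
Suppose in addition that $0\leq h<m$, that $0<n-(m-h)p<\alpha\leq n$, and that $\mu$ is a Borel measure on $\Omega$ with $\mu(\Omega\cap B(x,r))\leq r^\alpha$ for all balls. Then, with $q=\frac{\alpha p}{n-(m-h)p}$,
\begin{equation}\label{globalsob}
\|\D^hu\|_{L^q(\Omega,\mu)}\leq C\big(\|\A u\|_{L^p(\Omega)}+\|\Nb_hu(\cdot,\infty)\|_{L^q(\Omega,\mu)}\big).
\end{equation}
The constants depend only on $\A$, $\B$, $p$ and $\alpha$. The boundary terms vanish if $\B u=0$ on $\partial\Omega$.
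\end{theorem}

\begin{remark}
{\rm Nonzero data can also be measured by their trace seminorm. Let $\B_0u=u$, and let $w$ range over the functions in $X^p(\Omega)$ with bounded support and $\B w=\B u$ on $\partial\Omega$. Applying \eqref{globalkorn} to $u-w$, we obtain the two-sided estimate
$$\|\nabla^mu\|_{L^p(\Omega)}\approx\|\A u\|_{L^p(\Omega)}+\inf_w\|\nabla^mw\|_{L^p(\Omega)},$$
with constants independent of $\Omega$.}
\end{remark}

The nodal condition is often easy to check.

\begin{proposition}\label{examples}
{\rm (a)} Let $\B u=(u,\nabla u,\dots,\nabla^ku)$. The nodal condition requires that $k\geq[\frac{m-1}2]$. If $\A$ is directional, this is also sufficient.

\noindent
{\rm (b)} The nodal condition holds for $\A=\nabla^m$ and $\B u=(u,\Delta u,\dots,\Delta^{[\frac{m-1}2]}u)$.

\noindent
{\rm (c)} It holds for $\B u=u_1$ if $\A=\mathcal E$, or if $n\geq3$ and $\A$ is the trace-free part of $\mathcal E$.

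\noindent
{\rm (d)} For $\A$ as in \eqref{second} and $\B u=u$, it holds if and only if some linear combination of the $A_i$ is positive definite.
\end{proposition}

\noindent
{\bf Proof of Theorem \ref{main}}. Example \ref{necessity} below shows that each of (ii) and (iii) implies (i). Assume (i), and fix $s\in(p_0,p)$. Let $u\in X_0^p(\Omega)$, and set $g=M_s(\chi_{\Omega_2}\A u)$. Then $\|g\|_{L^p(\rn)}\leq C\|\A u\|_{L^p(\Omega_2)}$. Theorem \ref{point} with $r=1$, and the argument of Remark \ref{riesz}, give
$$|\D^hu(x)|\leq C\int_{B(x,1)}\frac{g(y)}{|x-y|^{n-1}}\,dy+C\|\B u\|_{L^1(\Omega_2)}$$
for $h<m$ and a.e.\ $x\in\Omega_1$. By Young's convolution inequality, \eqref{mainsob} holds whenever $0\leq\frac1p-\frac1q<\frac1n$. This proves (iii), and bounds the terms with $h<m$ in (ii).

For the top order we show that every $u\in X^p(\Omega)$ satisfies
\begin{equation}\label{local}
\|\D^mu\|_{L^p(\Omega_1)}\leq C\,\Xi,\qquad\Xi=\|\A u\|_{L^p(\Omega_2)}+\|\Nb_mu(\cdot,1)\|_{L^p(\Omega_2)}+\|\B u\|_{L^1(\Omega_2)}.
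\end{equation}
We integrate \eqref{good} in the manner of Burkholder and Gundy \cite{BG}. Let $\varrho_i=2-2^{-i}$ and $r_i=2^{-i-1}$. For $\tau>0$, set
$$\Phi_i=\int_{\Omega_{\varrho_i}}\min\{|\D^mu|,\tau\}^p\,dx.$$
These numbers are bounded by $C\tau^p$. Moreover, $\|\Theta(\cdot,r_i)\|_{L^p(\Omega_{\varrho_i})}\leq C2^{i(m+n)}\Xi$. Apply \eqref{good} with $Z=\Omega_{\varrho_i}$ and $r=r_i$, multiply by $\lambda^{p-1}$, and integrate over $(0,\tau/2)$. This gives
$$\Phi_i\leq C\ep\,\Phi_{i+1}+C\ep^{-p}2^{i(m+n)p}\,\Xi^p.$$
Choose $\ep$ so that $C\ep\leq2^{-(m+n)p-1}$. Iteration yields $\Phi_0\leq C\,\Xi^p$, and \eqref{local} follows as $\tau\to\infty$. \qed

\noindent
{\bf Proof of Theorem \ref{global}}. Apply \eqref{local} to $u(\varrho\,\cdot)$ in $\Omega/\varrho$. We obtain that $\|\D^mu\|_{L^p(\Omega_\varrho)}$ is bounded by the right-hand side of \eqref{globalkorn} plus
$$C\sum_j\varrho^{j-m-n+\frac np}\|\B_ju\|_{L^1(\Omega)}.$$
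The function $\B u$ is integrable, since it has bounded support, is locally integrable in $\Omega$, and is bounded near $\partial\Omega$. So the last sum tends to $0$ as $\varrho\to\infty$, and \eqref{globalkorn} follows.

The non-Lebesgue points of $\D^hu$ form a set of Hausdorff dimension at most $n-(m-h)p$, and hence of $\mu$-measure zero. By a theorem of Adams \cite{Ad}, under our assumptions the Riesz potential of order $m-h$ is bounded from $L^p(\rn)$ into $L^q(\mu)$. Thus \eqref{globalsob} follows from \eqref{rieszeq}, with $p_0<s<p$. \qed

\noindent
{\bf Proof of Proposition \ref{examples}}. In the sufficiency statements we suppose that $D$ is a confined cell of $\B P$, with subspace $W$, and seek a contradiction. Note that $\B P=0$ on $\partial D$.

(a) If $k<[\frac{m-1}2]$ and $v\neq0$, then $(1-|x|^2)^{k+1}v\in\mathcal P_{m-1}$, and the unit ball is a confined cell. Now let $\A$ be directional and $2(k+1)\geq m$. If $\xi_i\notin W$, every line through $D$ with direction $\xi_i$ meets $\partial D$ at least twice. On it, $e_i\cdot P$ has degree less than $m$ and two zeros of order at least $k+1$. Hence $e_i\cdot P=0$. By \eqref{span}, the vectors $e_i$ with $\xi_i\notin W$ span $\R^N$. So $P=0$, which has no cells.

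(b) We have $\Delta^{[\frac{m-1}2]+1}P=0$. Repeated use of the maximum principle in $D\cap W^\perp$ gives $P=0$.

(c) For $\mathcal E$ the kernel consists of affine maps, whose first components have no confined cells. For the trace-free part, each $P\in\K$ is the sum of an affine map and $2(a\cdot x)x-|x|^2a$, with $a\in\rn$. Its first component is annihilated by $(n-1)\partial_1^2+\partial_2^2+\dots+\partial_n^2$, and the maximum principle applies again.

(d) If a positive definite combination exists, use the maximum principle. Otherwise, the span of the $A_i$ can be separated from the open cone of positive definite matrices. This gives a positive semidefinite matrix $S\neq0$ orthogonal to every $A_i$. Then $P=1-Sx\cdot x$ belongs to $\K$, and $\{P>0\}$ is a confined cell. \qed

\section{Sharpness of the assumptions}\label{sharp}

The first example completes the proof of Theorem \ref{main}.

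\begin{example}\label{necessity}
{\rm Suppose that the nodal condition fails. Let $D$ be a confined cell of $\B P$, with $P\in\K$ and subspace $W$, and let $n'=\dim W^\perp\geq1$. Set $\Omega=\ep D$ and $u(x)=P(x/\ep)$. Then $u\in X_0^p(\Omega)$ and $\A u=0$. Let $j$ be the largest index with $\B_jP\not\equiv0$. The polynomial $\B_jP$ is not constant, since it vanishes on $\partial D$. As $\ep\to0$,
$$\|\B u\|_{L^p(\Omega_2)}\leq C\ep^{-j+\frac{n'}p},$$
whereas
$$\|\nabla\B_ju\|_{L^p(\Omega_1)}\geq c\,\ep^{-j-1+\frac{n'}p},\qquad\|\B_ju\|_{L^q(\Omega_1)}\geq c\,\ep^{-j+\frac{n'}q}.$$
Hence \eqref{mainkorn} fails, and so does \eqref{mainsob} for every $q>p$.}
\end{example}

\begin{example}\label{cauchy}
{\rm For Cauchy data $\B u=(u,\dots,\nabla^ku)$, the global inequalities fail as well. In this case $P$ itself is invariant along $W$. Write $x=(x',x'')\in W^\perp\times W$, and let
$$u(x)=P(x'/\ep)\,\phi(x''),\qquad\Omega=\ep D\cap\{|x''|<1\}.$$
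Here $\phi\neq0$ is smooth with compact support in $\{|x''|<1\}$, and $\phi=1$ if $W=\{0\}$. Let $h=\min\{\deg P,m-1\}$. Since $\A P=0$, we have $\|\A u\|_{L^p(\Omega)}\leq C\ep^{-h+n'/p}$. On the other hand, $\|\nabla^hu\|_{L^q(\Omega)}\geq c\,\ep^{-h+n'/q}$. So no inequality $\|u\|_{W^{m-1,q}(\Omega)}\leq C\|\A u\|_{L^p(\Omega)}$ with $q>p$ holds uniformly for the open subsets of a ball. If $\deg P\geq m$, then $\|\nabla^mu\|_{L^p(\Omega)}\geq c\,\ep^{-m+n'/p}$, and \eqref{globalkorn} fails too. This applies to the polynomial found in the proof of Proposition \ref{examples}(d).}
\end{example}

\begin{example}
{\rm The assumption on the dimension of the kernel cannot be dropped. The Laplacian, with $\B u=u$, has no polynomial solution with a confined cell. Yet the function ${\rm Re}\sqrt{x_1+ix_2}$ in the slit plane violates \eqref{mainkorn} for $p\geq\frac43$. Moreover, \eqref{korn} fails for $p=1$ even for compactly supported functions, and so does \eqref{pure} when $m\geq2$, by Ornstein's theorem \cite{Or}.}
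\end{example}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove Proposition \ref{holes} for directional operators. For the symmetric gradient, results of this type are due to Chambolle, Conti and Francfort \cite{CCF} and to Cagnetti, Chambolle and Scardia \cite{CCS}. As in \cite{CCF}, the starting point is that most lines avoid the holes.

\medskip\noindent
{\bf Proof of Proposition \ref{holes}}. Let $\A_0u=(\partial_{\xi_i}^m(e_i\cdot u))_{i\leq I}$, so that $|\A_0u|\leq Cf$ in $\Omega$. By \eqref{span}, the symbol of $\A_0$ is injective at each nonzero complex frequency. Its kernel $\K_0\supset\K$ is thus finite-dimensional, and \eqref{smith} holds for $\A_0$. We extend $u$ by $0$ outside $\Omega$, and write $\Delta_\zeta v(x)=v(x+\zeta)-v(x)$ and $\kappa=mI$.

\smallskip\noindent
\emph{Step 1. An algebraic identity.} For each $\zeta\in\rn$ and each function $v:\rn\to\R^N$, the difference $\Delta_\zeta^\kappa v(x)$ is a sum of at most $C$ terms
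\begin{equation}\label{terms}
c\,\Delta_{t_1\xi_i}\cdots\Delta_{t_m\xi_i}(e_i\cdot v)(x+z),
\end{equation}
where $c\in\R^N$, $z$ and $t_l$ do not depend on $x$ or $v$, $|c|\leq C$, and $|z|,|t_l|\leq C|\zeta|$.

To see this, expand the factors $\Delta_\zeta$ one at a time. In a given term, call $i$ saturated if $m$ factors $\Delta_{t\xi_i}$ have already been produced. Suppose that the vectors $e_i$ with saturated $i$ span $\R^N$. Then we express $v$ through the corresponding $e_i\cdot v$, write the superfluous factors as combinations of translations, and obtain terms \eqref{terms}. If they do not span, then by \eqref{span} the vectors $\xi_i$ with unsaturated $i$ span $\rn$. We write $\zeta=\sum t_i\xi_i$ with these vectors, and the next factor $\Delta_\zeta$ as a sum of translates of the $\Delta_{t_i\xi_i}$. The process ends after at most $mI$ expansions, since by then all indices would be saturated.

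\smallskip\noindent
\emph{Step 2. Approximation of $u$.} Let $\sigma=\min\{12^{-n},\frac12\kappa^{-n-1}\}$. We show that there exist $\Lambda_0\geq1$, $\eta_0>0$ and $C$ such that, if $\hc(\Lambda_0Q\setminus\Omega)\leq\eta_0\ell(Q)^{n-1}$, then some $P\in\K_0$ satisfies
\begin{equation}\label{zero}
\Big|\Big\{x\in Q:|u-P|>C\ell(Q)^{m-n}\int_{\Lambda_0Q}f\,dy\Big\}\Big|\leq\sigma|Q|.
\end{equation}

Let $\ell(Q)=1$. Choose $\Lambda_0$ so large that $\Lambda_0Q$ contains the segment spanned by the points occurring in \eqref{terms}, whenever $x\in Q$ and $|\zeta|\leq\sqrt n$. Set $\delta=\int_{\Lambda_0Q}f\,dy$. Let $\tau_0$ be the infimum of those $t>0$ for which $|\{x\in Q:|u-P|>t\}|\leq\sigma$ for some $P\in\K_0$. Choose such a $P$ for $\tau=\tau_0+\delta$, and set $v=u-P$. We must show that $\tau\leq C\delta$.

For each term \eqref{terms}, the points $x\in Q$ whose segment meets $\Lambda_0Q\setminus\Omega$ form a set of measure at most $C\eta_0$. At almost every other point, the term is an $m$-fold integral of $\partial_{\xi_i}^m(e_i\cdot u)$ along the segment. So for each $|\zeta|\leq\sqrt n$ there is a set $Y_\zeta$ such that
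\begin{equation}\label{diff}
|Y_\zeta|\leq C\eta_0,\qquad\int_{Q\setminus Y_\zeta}|\Delta_\zeta^\kappa v|\,dx\leq C\delta.
\end{equation}
The same holds for each difference $\Delta^m_{t\xi_i}(e_i\cdot v)$, on the set where its nodes lie in $Q$.

Fix $x\in Q$. Since $\kappa^{n+1}\sigma\leq\frac12$, for at least half of the vectors $\zeta\in(Q-x)/\kappa$ we have $|v(x+l\zeta)|\leq\tau$ for all $l=1,\dots,\kappa$. If $x$ belongs to $Y=\{x\in Q:|v|>2^\kappa\tau\}$, then $|\Delta_\zeta^\kappa v(x)|\geq\tau$ for these $\zeta$. By \eqref{diff} and Fubini's theorem,
$$|Y|\leq C\beta/\tau,\qquad\hbox{where }\beta=\delta+\eta_0\tau.$$
The function $w=v\chi_{Q\setminus Y}$ is bounded by $2^\kappa\tau$. Its differences agree with those of $v$ when all nodes lie in $Q\setminus Y$. Hence the $L^1$ norms of $\Delta_\zeta^\kappa w$ and $\Delta^m_{t\xi_i}(e_i\cdot w)$, over the sets where all nodes lie in $Q$, are at most $C\beta$, uniformly in $\zeta$ and $t$.

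The Whitney--Brudnyi inequality \cite{Br,DL} bounds the distance of $w$ from $\mathcal P_{\kappa-1}$ in $L^1(Q)$ by a constant times the supremum of these norms of $\Delta_\zeta^\kappa w$. So $\|w-P'\|_{L^1(Q)}\leq C\beta$ for some $P'\in\mathcal P_{\kappa-1}$. The seminorm $\sum_i\sup_t\|\Delta^m_{t\xi_i}(e_i\cdot P')\|_{L^1}$ is then at most $C\beta$. On the finite-dimensional space $\mathcal P_{\kappa-1}$ it vanishes only on elements of $\K_0$. We may therefore take $P'\in\K_0$.

It follows that $|\{x\in Q:|u-P-P'|>\tau/2\}|\leq C(\eta_0+\delta/\tau)$. Fix $\eta_0$ so that $C\eta_0\leq\sigma/2$. If $C\delta/\tau>\sigma/2$, we are done. Otherwise $\tau_0\leq\tau/2$, that is, $\tau\leq2\delta$. This proves \eqref{zero}.

\smallskip\noindent
\emph{Step 3. Derivatives of order less than $m$.} Fix an odd integer $\Lambda\geq3\Lambda_0+3$. Let $Q$ be clear, with $\eta\leq\min\{\eta_0,1\}$. By scaling, assume that $\ell(Q)=1$ and $\int_{\Lambda Q}f^s\,dx=\eta$. Since $\eta$ will be a fixed constant, it suffices to prove \eqref{approx} with a constant on the right-hand side. Cover $\Lambda Q\setminus\Omega$ by balls $B(x_i,r_i)$ with $\sum r_i^{n-1}\leq2\eta$, and consider the measure
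$$\vartheta=f^s\chi_{\Lambda Q}\,dx+\sum_ir_i^{n-1}\delta_{x_i},$$
where $\delta_{x_i}$ is a Dirac mass. Let $\eta_1\leq2^{1-n}$ be a small constant, and let $O$ be the union of all balls with $\vartheta(B(y,r))\geq\eta_1r^{n-1}$. It contains every $B(x_i,2r_i)$. By Vitali's lemma, $O$ is covered by open balls whose radii satisfy $\sum(r_l')^{n-1}\leq C\eta/\eta_1$. Removing these balls from $3Q$ leaves a compact set $E\subset\Omega\setminus O$. If $\eta$ is small compared with $\eta_1$, then $E$ has perimeter at most $C$, and $|3Q\setminus E|\leq2^{-n-5}$.

Let $x\in E$. If $B(x_i,r_i)$ meets $B(x,t)$, then $r_i<t$ and $x_i\in B(x,2t)$. Also $\vartheta(B(x,2t))<\eta_1(2t)^{n-1}$. Let $Q(x,r)$ be the cube of center $x$ and side $r=2^{-l}$, $l\geq0$. If $\eta_1$ is small compared with $\eta_0$, Step 2 applies to $Q(x,r)$, and $\int_{\Lambda_0Q(x,r)}f^s\,dy\leq Cr^{n-1}$. By H\"older's inequality, we get $P_{x,r}\in\K_0$ such that $|u-P_{x,r}|\leq Cr^{m-1/s}$ on $Q(x,r)$, outside a set of measure $\sigma r^n$. Let $P\in\K_0$ be the polynomial given by Step 2 for $3Q$. By \eqref{remez} and the choice of $\sigma$,
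$$\sup_{Q(x,1)}|P_{x,1}-P|\leq C,\qquad\sup_{Q(x,r)}|\nabla^h(P_{x,r/2}-P_{x,r})|\leq Cr^{m-h-\frac1s}.$$
For $h<m$ the last exponent is positive, so that $|\nabla^h(P_{x,r}-P)|\leq C$ on $Q(x,r)$.

As $E$ is compact, there is $r_0>0$ such that $Q(x,r)\subset\Omega$ for all $x\in E$ and $r<r_0$. On these cubes \eqref{smith} applies. By Chebyshev's inequality and \eqref{remez}, the polynomial in \eqref{smith} differs from $P_{x,r}$ by at most $Cr^{m-1/s}$ on $Q(x,r)$. Hence
\begin{equation}\label{means}
\fint_{Q(x,r)}|\nabla^h(u-P)|\,dy\leq C\qquad\hbox{for $x\in E$, $r=2^{-l}<r_0$, $h<m$.}
\end{equation}
In particular, $|\nabla^h(u-P)|\leq C$ a.e.\ on $E$ for $h<m$.

\smallskip\noindent
\emph{Step 4. Derivatives of order $m$.} Write $\A_0u=A_0(\nabla^mu)$. On fields $V$ of $\R^N$-valued symmetric tensors of order $m-1$, define
$$\mathcal AV=\big(A_0({\rm sym}\nabla V),\ \nabla V-{\rm sym}\nabla V\big),$$
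where sym denotes symmetrization in the $m$ spatial indices. This first-order operator is elliptic. Indeed, if $\zeta\neq0$ and $\zeta\otimes V$ is symmetric, then $V=\zeta^{\otimes(m-1)}\otimes v$ for some $v\in\R^N$, and $\A_0(\zeta)v=0$ forces $v=0$. So for compactly supported Sobolev fields, $\nabla V$ is obtained from $\mathcal AV$ by a smooth multiplier homogeneous of degree zero. Such a multiplier is of weak type $(1,1)$ \cite{St}.

Let $V=\nabla^{m-1}(u-P)$ and $\psi_r=\varphi_r*\chi_E$, where $\varphi_r$ is a standard even mollifier supported in $Q(0,r)$. The measure $|D\chi_E|$ is supported in $E$. By \eqref{means},
$$\int|\nabla\psi_r|\,|V|\,dx\leq\int\varphi_r*|V|\,d|D\chi_E|\leq C.$$
Since $\mathcal AV=(\A_0u,0)$ in $\Omega$, we get $\|\mathcal A(\psi_rV)\|_{L^1(\rn)}\leq C$. The weak type estimate, and the last display once more, give $|\{\psi_r|\nabla V|>t\}|\leq C/t$. Letting $r\to0$, we conclude that $|\nabla^m(u-P)|\leq C$ on $E$ outside a set of measure $2^{-n-5}$.

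Finally, $|\A u|\leq C$ on $E$ outside another set of measure $2^{-n-5}$. Let $E_Q$ be what remains of $E$. On $E_Q$ we have $|\A P|\leq C$, and by \eqref{remez} the same holds on $3Q$. On $\K_0$, the seminorm $\sup_{3Q}|\A P|$ vanishes exactly on $\K$. Hence there is $P_Q\in\K$ with $\sup_{3Q}|P-P_Q|\leq C$, and \eqref{approx} follows. \qed

\end{document}
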